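\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\Var}{Var}

\title{Testing Decision Makers with Rare Audits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision-maker (DM) repeatedly pulls an arm, an adviser (AD) repeatedly recommends one, and only the pulled arm is observed. Each wants an outside observer to judge them the more informed. Babichenko (2026) showed that a scoring test identifies the more-informed agent when moves are simultaneous, that with two arms it must forfeit half of the welfare, and that no scoring test works when moves are sequential. He asked what general tests can do.

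We construct a single deterministic, shift-invariant test that identifies the more-informed agent with probability one, in every changing environment and under every order of moves. The DM's winning strategy departs from the welfare-maximizing arm at most $g(T)$ times in $T$ periods, where $g$ may tend to infinity as slowly as we like. This is optimal: no test gets by with finitely many departures.

We also sharpen both negative results. With $n$ arms, scoring tests secure exactly a $1/n$-fraction of the welfare. The impossibility for sequential moves extends to all frequency tests in which one agent's winning set is closed and convex.
\end{abstract}

\section{Introduction}

\emph{``Trust, but verify.''}

\hspace*{\fill} Russian proverb

\vspace{3mm}

A government acts, and an opposition says what it would have done instead. The public sees the consequences of the first course and never those of the second. \citet{Bab} models this as a repeated bandit problem with a \emph{decision-maker} (DM) and an \emph{adviser} (AD), one of whom knows more than the other about the arms. The public commits to a \emph{test}, which reads the record of decisions, advice and realized welfare and selects one agent. Each agent cares only about being selected.

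His results concern mainly \emph{scoring tests}, which average a fixed score over the periods. His Theorem~1 gives a scoring test that identifies the more-informed agent when the agents move simultaneously. His Theorem~2 shows that with two arms such a test cannot retain more than half of the welfare. His Theorem~3 shows that no scoring test works when one agent responds to the other, although an opposition usually does respond to the government. He leaves the following question open for general tests.

\begin{center}
\emph{Can the public identify the more-informed agent, whatever the order of moves, and can it do so without giving up welfare?}
\end{center}

\subsection{Main Results}

The answer is yes, and we determine the price. Call a period a \emph{mistake} if the DM pulls an arm that is not optimal given her signal.

\begin{enumerate}
\item One deterministic, shift-invariant test identifies the more-informed agent with probability one under all three timings (simultaneous, DM first, AD first), in every changing environment. The DM's winning strategy makes at most $g(T)$ mistakes in $T$ periods, for any prescribed nondecreasing $g\to\infty$ (Theorem~\ref{thm:main}).
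\item Under each timing, every identifying test requires infinitely many mistakes (Theorem~\ref{thm:inf}).
\end{enumerate}

If an arbitrarily small probability of misidentification is tolerated, full welfare holds in \emph{every} equilibrium (Proposition~\ref{pro:all}). We then show how far simpler tests fall short.

\begin{enumerate}
\setcounter{enumi}{2}
\item With simultaneous moves and $n$ arms, the largest fraction of the welfare that an identifying scoring test can secure is exactly $1/n$ (Theorem~\ref{thm:n}).
\item With sequential moves, no test based on limit frequencies identifies the more-informed agent if one of the two winning sets is closed and convex (Theorem~\ref{thm:convex}).
\end{enumerate}

Section~5.1 of \citet{Bab} proposes two classes of tests for further study: shift-invariant tests, and tests given by a Blackwell approachability problem. Results 1 and 4 show that the first class succeeds in the sequential setting and the second fails.

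\paragraph{The techniques in brief.}
A leader who acts on private information reveals it to the follower. We therefore examine the agents in separate periods. In an \emph{audit}, one agent is offered a bet on an arm at a given price, while the other has no reason to reveal anything. The difficulty is that the environment may change between the DM's audits and the AD's. A random schedule would fix this, but the test is deterministic, and a player who moves last controls any joint coin toss. We let the agents build the schedule by a cut-and-choose procedure, which is nearly fair as long as one of them randomizes.

\subsection{Related Literature}

The closest work is \citet{Bab}, and we use several of its ideas. Its Proposition~3 tests only in sparse periods and adds a small lottery that rewards welfare. That result is for simultaneous moves and has a positive error probability. Its Proposition~4 uses imitation to rule out a DM who moves first and never makes a mistake, and Theorem~\ref{thm:inf} refines that argument. Its Section~5.2 notes that squared errors would identify the more-informed agent if forecasts could be announced. Our audits recover a quadratic comparison from the actions alone.

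Comparative tests of forecasters are studied by \citet{AW} and \citet{KS}. There, forecasts are stated and the relevant outcomes are always observed. \citet{CKRS} show that scoring forecasts about unchosen actions requires every action to be taken with positive probability, a phenomenon related to Theorem~\ref{thm:inf}.

Writing a quadratic score as a mixture of threshold bets goes back to \citet{Sch}; see \citet{EGJK} for forecasts of means. Our schedule is a sequential substitute for the jointly controlled lotteries of \citet{AM}, in the spirit of random selection with full information \citep{GGL}. The proof of Theorem~\ref{thm:n} uses an argument from the theory of completely mixed games \citep{Kap}.

\section{Model}\label{sec:model}

We use the model of \citet{Bab}, written in terms of signals. There are $n\ge2$ arms. Arm $i$ takes values in a finite set $U_i\subset[1,K]$, where $K>1$.

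\paragraph{Environments.}
In period $t$, nature draws a profile $X[t]\in U_1\times\dots\times U_n$ and signals $\xi_{DM}[t],\xi_{AD}[t]$ from a finitely supported law $I[t]$, independently of the past. The \emph{environment} $(I[t])_{t\in\N}$ is set in advance. The agents may know it, but the test does not. It is \emph{fixed} if $I[t]$ is constant, and otherwise \emph{changing}. For $AG\in\{DM,AD\}$ put
\[
m^{AG}_i[t]=\E\big[X_i[t]\mid \xi_{AG}[t]\big],\qquad V_{AG}[t]=\E\max_i m^{AG}_i[t].
\]
We write $AG_1\succ AG_2$, and call $AG_1$ \emph{more informed with gap} $\epsilon>0$, if in every period the signal of $AG_2$ is a function of that of $AG_1$ and $V_{AG_1}[t]\ge V_{AG_2}[t]+\epsilon$.

\paragraph{Play and tests.}
Having seen their own signals and all past outcomes, the agents choose $a_{DM},a_{AD}\in[n]$, possibly at random. Under the two sequential timings, the follower also sees the leader's current action. The \emph{outcome} of the period is $o=(a_{DM},a_{AD},u)$, where $u=X_{a_{DM}}$ is the \emph{welfare}. Let $O$ be the set of outcomes.

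A \emph{test} is a Borel map $\theta:O^\N\to\{DM,AD\}$. It is \emph{shift-invariant} if prepending an outcome never changes its verdict. A \emph{scoring test} is given by a function $s:O\to\R$. It selects the DM if $\liminf_T\frac1T\sum_{t\le T}s(o[t])$ is positive, the AD if it is negative, and a designated agent if it is zero.

\begin{definition}
A strategy is \emph{winning} if its owner is selected with probability one against every strategy of the opponent. A test \emph{identifies the more-informed agent} if that agent has a winning strategy in every environment in which one agent is more informed.
\end{definition}

This implies the requirement of \citet{Bab} on the value of the game, and is equivalent to it whenever the game has an equilibrium.

\paragraph{Welfare.}
Period $t$ is a \emph{mistake} if $a_{DM}[t]\notin\arg\max_i m_i^{DM}[t]$. The benchmark is $U^*_{DM}=\liminf_T\frac1T\sum_{t\le T}V_{DM}[t]$. The \emph{long-run welfare} of a pair of strategies is $\liminf_T\frac1T\sum_{t\le T}\E\,u[t]$.

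\begin{definition}\label{def:secure}
A test \emph{secures a $c$-fraction of the welfare} if, whenever $DM\succ AD$, the DM has a winning strategy whose long-run welfare is at least $c\,U^*_{DM}$ against every strategy of the AD.
\end{definition}

\citet{Bab} evaluates a test by its worst equilibrium instead. A winning strategy forms an equilibrium with any strategy of the opponent, which has two consequences. First, an identifying test that attains $c$ in its worst equilibrium also secures $c$, so upper bounds under Definition~\ref{def:secure} are stronger. Second, under exact identification a less-informed DM may pull the worst arm forever in equilibrium. A guarantee for all equilibria therefore needs some probability of error, and Proposition~\ref{pro:all} provides one.

\section{Results}\label{sec:results}

Section~\ref{sec:intuition} proves the main lemmas, and Appendix~\ref{ap:proofs} contains the remaining proofs.

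\begin{theorem}\label{thm:main}
Let $g:\N\to[0,\infty)$ be nondecreasing and unbounded. There are a shift-invariant test $\theta$ and strategies $\sigma^*$ for the DM and $\tau^*$ for the AD such that, under each of the three timings and in every environment:
\begin{enumerate}
\item[(a)] if $DM\succ AD$ then $\sigma^*$ is winning, and if $AD\succ DM$ then $\tau^*$ is winning;
\item[(b)] whatever the AD does, $\sigma^*$ makes at most $g(T)$ mistakes in the first $T$ periods, for every $T$.
\end{enumerate}
In particular, if $g(T)=o(T)$, then $\theta$ secures a $1$-fraction of the welfare.
\end{theorem}

The test depends only on $n$, $K$ and $g$. Each strategy uses only the public record, private coins and its owner's posterior means. An agent need not know the gap, the future environment, or who is more informed. We now describe the construction.

\paragraph{Audits.}
An audit is a period with a publicly known \emph{type} $(AG,i,q)$: an agent, an arm and a price $q\in[1,K]$. Its score is
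\[
z=\begin{cases}
(u-q)\,\one\{a_{DM}=i\}&\text{if }AG=DM,\\
-(u-q)\,\one\{a_{AD}=1\}&\text{if }AG=AD\text{ and }a_{DM}=i,\\
-K&\text{if }AG=AD\text{ and }a_{DM}\ne i.
\end{cases}
\]
So the audited agent may buy $X_i$ at price $q$. The DM buys by pulling arm $i$, and the AD buys by playing $1$. Under \emph{sincere} play, the audited agent buys exactly when $m_i^{AG}\ge q$. The other agent plays a fixed action: $i$ for the DM and $1$ for the AD.

\paragraph{Rounds.}
Identify the group $G_k=\Z_2\times\Z_n\times\Z_k$ with the set of types whose price is $1+(K-1)h/k$ for some $h\in\{0,\dots,k-1\}$. An agent \emph{announces} an element of $G_k$ over $\ell=\lceil\log_2|G_k|\rceil$ periods. Each of that agent's actions is read as a bit ($1$ or not $1$), and the bits are decoded by a fixed surjection $\{0,1\}^\ell\to G_k$. Round $k$ has three consecutive phases.
\begin{enumerate}
\item The AD announces labels $\lambda_1,\dots,\lambda_k\in G_k$.
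\item The DM announces one element $\beta\in G_k$.
\item There are $k$ audits, and the $j$th has type $\lambda_j+\beta$.
\end{enumerate}
A sincere agent draws these elements uniformly and independently at the start of the relevant phase. While the opponent announces, a sincere DM pulls a best arm and a sincere AD plays $1$. Let $Z_k\in[-K,K]$ be the average score of the $k$ audits.

\paragraph{The verdict.}
Rounds $1,2,\dots$ are played in order in a sparse set of periods called \emph{slots}. The DM is selected if and only if
\begin{equation}\label{eq:verdict}
\liminf_{M\to\infty}\frac1M\sum_{k\le M}Z_k\ \ge\ 0 .
\end{equation}
Outside the slots, the DM pulls a best arm. To make the test shift-invariant, we have the AD mark the position of the slots with his otherwise idle actions (Appendix~\ref{ap:main}).

\medskip
The condition that $g$ be unbounded cannot be dropped.

\begin{theorem}\label{thm:inf}
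Let $U_1=\{2\}$ and $U_2=\{1,3\}$. There are fixed environments $I$ with $DM\succ AD$ and $I'$ with $AD\succ DM$, both with gap $1/8$, such that the following holds under each timing. For every strategy $\sigma$ of the DM in $I$ and $\tau$ of the AD in $I'$, there are opposing strategies $\tilde\tau$ and $\tilde\sigma$ such that, for every test $\theta$ and every $N$,
\begin{equation}\label{eq:lr}
\PP_{I,\sigma,\tilde\tau}[\theta=DM\text{ and at most $N$ mistakes}]\le 3^N\,\PP_{I',\tilde\sigma,\tau}[\theta=DM].
\end{equation}
Hence, if $\theta$ identifies the more-informed agent, every winning strategy of the DM in $I$ almost surely makes infinitely many mistakes against some strategy of the AD.
\end{theorem}

\subsection{A Finite Horizon}

\begin{corollary}\label{cor:finite}
Fix $n$, $K$ and $\epsilon$. For every $\delta\in(0,1/2)$ there is a test with horizon $O(\log(1/\delta))$ under which an agent who is more informed with gap $\epsilon$ can ensure being selected with probability at least $1-\delta$, under each timing. In the environments of Theorem~\ref{thm:inf}, every test with this guarantee requires a budget of at least $\log_3\frac{1-\delta}{\delta}$ mistakes.
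\end{corollary}

\subsection{Welfare}

Take $\theta$ from Theorem~\ref{thm:main} with $g(T)=o(T)$, and let $F=\liminf_T\frac1T\sum_{t\le T}u[t]$. The randomized test $\theta_\delta$ follows $\theta$ with probability $1-\delta$. Otherwise it selects the DM with probability $F/K$.

\begin{proposition}\label{pro:all}
Let $\delta\in(0,1/2)$, and suppose that one agent is more informed. Under each timing, $(\sigma^*,\tau^*)$ is an equilibrium for $\theta_\delta$. In every equilibrium, the more-informed agent is selected with probability at least $1-\delta$, and the long-run welfare is at least $U^*_{DM}$.
\end{proposition}

Scoring tests, in contrast, cannot improve on the guarantee of a uniformly random arm.

\begin{theorem}\label{thm:n}
Consider simultaneous moves and any $n\ge2$.
\begin{enumerate}
\item[(a)] The scoring test $s(i,j,u)=(K+1-u)(n\one\{i=j\}-1)$, with ties going to the DM, identifies the more-informed agent and secures a $1/n$-fraction of the welfare.
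\item[(b)] For every $c>1/n$ there is $H$ such that, with $U_1=\dots=U_n=\{1,H\}$, no scoring test both identifies the more-informed agent and secures a $c$-fraction of the welfare, even if only fixed environments are considered.
\end{enumerate}
\end{theorem}

\subsection{Sequential Decisions and Frequency Tests}

A \emph{frequency test} picks, by any rule, one limit point in $\Delta(O)$ of the empirical distributions of the outcomes. It selects the agent whose \emph{winning set} contains that point; the two winning sets partition $\Delta(O)$. A scoring test is a frequency test in which the agent who wins ties has a closed half-space as winning set. The next result therefore contains Theorem~3 of \citet{Bab}.

\begin{theorem}\label{thm:convex}
Let $U_1=U_2=\{1,2\}$. Under either sequential timing, no frequency test in which some agent's winning set is closed and convex identifies the more-informed agent, even if only fixed environments are considered.
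\end{theorem}

\section{The Ideas Behind the Proofs}\label{sec:intuition}

Theorem~\ref{thm:main} rests on three lemmas, each valid under all three timings. The \emph{past} includes all earlier signals and private coins. We use the following law of large numbers throughout: if $(Y_t)$ is uniformly bounded and adapted, then $\frac1T\sum_{t\le T}(Y_t-\E[Y_t\mid\text{past}])\to0$ almost surely.

The first lemma says that the value of an audit depends only on what the audited agent knows. Define
\[
\varphi_t(DM,i,q)=\E\,(m_i^{DM}[t]-q)^+,\qquad \varphi_t(AD,i,q)=-\E\,(m_i^{AD}[t]-q)^+ .
\]

\begin{lemma}\label{lem:audit}
Given the past, the expected score of an audit of type $\lambda$ in period $t$ is at least $\varphi_t(\lambda)$ if the DM is sincere, and at most $\varphi_t(\lambda)$ if the AD is sincere.
\end{lemma}

\begin{proof}
Suppose that the audited agent $AG$ is sincere. If $AG=DM$, then $z=(X_i-q)\one\{m_i^{DM}\ge q\}$. If $AG=AD$, then $z\le-(X_i-q)\one\{m_i^{AD}\ge q\}$, because refusing to pull arm $i$ gives $-K$. In both cases the right-hand side has expectation $\varphi_t(\lambda)$.

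Suppose instead that the other agent is sincere. That agent's action is fixed, so the event $A$ that $AG$ buys depends on the current draw only through $\xi_{AG}$. Hence
\[
\E[(X_i-q)\one_A]=\E[(m_i^{AG}-q)\one_A]\le\E\,(m_i^{AG}-q)^+.
\]
The score is $(X_i-q)\one_A$ if $AG=DM$, and its negative if $AG=AD$.
\end{proof}

Averaging over the types turns these bets into a comparison of variances. Put
\[
D[t]=\frac{1}{4n(K-1)}\sum_{i=1}^n\big(\Var m_i^{DM}[t]-\Var m_i^{AD}[t]\big),\qquad \epsilon_0=\frac{\epsilon^2}{4n(K-1)} .
\]

\begin{lemma}\label{lem:var}
The average of $\varphi_t$ over $G_k$ is within $K/k$ of $D[t]$. If $DM\succ AD$ with gap $\epsilon$, then $D[t]\ge\epsilon_0$. If $AD\succ DM$ with gap $\epsilon$, then $D[t]\le-\epsilon_0$.
\end{lemma}

\begin{proof}
For $m\in[1,K]$, the average of $(m-q)^+$ over the $k$ prices is a left Riemann sum of a nonincreasing function. It exceeds
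\[
\frac1{K-1}\int_1^K(m-q)^+\,dq=\frac{(m-1)^2}{2(K-1)}
\]
by an amount in $[0,(K-1)/k]$. Since $\E m_i^{DM}=\E m_i^{AD}$, the first claim follows. If $DM\succ AD$, then $m_i^{AD}=\E[m_i^{DM}\mid\xi_{AD}]$. The sum in $D[t]$ therefore equals
\[
\sum_i\E\,(m_i^{DM}-m_i^{AD})^2\ \ge\ \Big(\E\max_i|m_i^{DM}-m_i^{AD}|\Big)^2\ \ge\ (V_{DM}-V_{AD})^2\ \ge\ \epsilon^2 .
\]
The other case is symmetric.
\end{proof}

The third lemma says that either agent alone can make the schedule nearly fair. Let $t_1,\dots,t_k$ be the audit periods of round $k$, and put
\[
\bar D_k=\frac1k\sum_{j\le k}D[t_j],\qquad \eta_k=\frac Kk+K\sqrt{\frac{2\ln(2nk)}{k}} .
\]
Note that $\eta_k\to0$.

\begin{lemma}\label{lem:round}
Given the past before round $k$, the expectation of $Z_k$ is at least $\bar D_k-\eta_k$ if the DM is sincere in that round, and at most $\bar D_k+\eta_k$ if the AD is sincere in that round.
\end{lemma}

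\begin{proof}
For $b\in G_k$ let $\Phi(b)=\frac1k\sum_j\varphi_{t_j}(\lambda_j+b)$. Let $\bar\Phi$ be the average of $\Phi$ over $G_k$. It does not depend on the labels, and it is within $K/k$ of $\bar D_k$ by Lemma~\ref{lem:var}.

If the DM is sincere, $\beta$ is uniform and independent of the labels. By Lemma~\ref{lem:audit}, $\E Z_k\ge\E\Phi(\beta)=\bar\Phi$.

If the AD is sincere, the labels are independent and uniform. For each fixed $b$, $\Phi(b)$ is then an average of $k$ independent variables in $[-K,K]$, and its mean is $\bar\Phi$. Hoeffding's lemma gives $\E e^{y(\Phi(b)-\bar\Phi)}\le e^{y^2K^2/2k}$ for $y>0$. By Jensen's inequality,
\[
\E\max_b\Phi(b)-\bar\Phi\le\inf_{y>0}\Big(\frac{\ln|G_k|}{y}+\frac{yK^2}{2k}\Big)=K\sqrt{\frac{2\ln(2nk)}{k}} .
\]
Finally, Lemma~\ref{lem:audit} gives $\E Z_k\le\E\Phi(\beta)\le\E\max_b\Phi(b)$, however $\beta$ is chosen.
\end{proof}

\paragraph{Proof Idea of Theorem~\ref{thm:inf}.}
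The environments $I$ and $I'$ can be coupled so that they differ only in realizations that a DM in $I$ would see by making a mistake. Each mistake changes the likelihood ratio by a bounded factor.

\paragraph{Proof Idea of Theorem~\ref{thm:n}.}
Under an identifying scoring test, the DM's optimal mixed action $x$ at a generic common belief is unique. Moreover, $1/x_i$ is a positive affine function of the belief about arm $i$. A small chance of a huge payoff can thus make the least-played arm by far the best, while barely raising its probability.

\paragraph{Proof Idea of Theorem~\ref{thm:convex}.}
A closed convex winning set corresponds to a convex cone of scoring functions. In three of the four cases, the owner of the set wins without any information. In the fourth, the cone must contain a bet on each arm, and the AD cannot answer both bets with one binary action.

\section{Discussion}

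\subsection{Signals That Are Not Nested}

Only the last two claims of Lemma~\ref{lem:var} use the assumption that one agent sees the other's signal. Both $D[t]$ and $V_{AG}[t]$ depend only on the separate laws of $(X,\xi_{DM})$ and $(X,\xi_{AD})$. Theorem~\ref{thm:main} therefore also holds when one signal is merely a garbling of the other in the sense of \citet{B53}, with gap $\epsilon$ and an arbitrary joint law. For incomparable signals in a fixed environment, the test selects the agent with the larger $\sum_i\Var m_i^{AG}$. In every environment one of the agents has a winning strategy (Appendix~\ref{ap:main}), so an equilibrium always exists.

\subsection{Future Directions}

We have not settled whether a frequency test can succeed under sequential moves when neither winning set is both closed and convex. The test of Theorem~\ref{thm:main} is not a frequency test, since it reads the order of the outcomes. We also do not know the optimal dependence on $\epsilon$ in Corollary~\ref{cor:finite}.

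\appendix

\section{Proofs of the Results in Section~\ref{sec:results}}\label{ap:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ap:main}

\paragraph{Calendars.}
Choose periods $T_1<T_2<\cdots$ with $T_{j+1}-T_j\to\infty$, growing so fast that
\begin{equation}\label{eq:sparse}
|\{j:T_j\le2T\}|\le g(T)/2\qquad\text{for all }T.
\end{equation}
Let $C=\{T_2,T_4,\dots\}$ and $B=\{T_1,T_3,\dots\}$. For $r\in\Z$, \emph{calendar $r$} has its slots at $C+r$ and its \emph{markers} at $B+r$. We discard the finitely many rounds that would begin before period $1$.

Let $L_r=\liminf_M\frac1M\sum_{k\le M}\bar D_k$, computed on calendar $r$. This number depends only on the environment. Lemma~\ref{lem:round} and the law of large numbers give the following, almost surely and against any opponent:
\begin{itemize}
\item[(i)] if the DM is sincere on calendar $r$ from some fixed round on, the limit inferior in \eqref{eq:verdict} for that calendar is at least $L_r$;
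\item[(ii)] if the AD is sincere on calendar $r$, it is at most $L_r$.
\end{itemize}
By Lemma~\ref{lem:var}, all $L_r$ are positive if $DM\succ AD$, and all are negative if $AD\succ DM$.

\paragraph{The test.}
Call a history \emph{$r$-aligned} if, for all sufficiently large $t\notin C+r$,
\begin{equation}\label{eq:align}
a_{AD}[t]=2\iff t\in B+r .
\end{equation}
A history is $r$-aligned for at most one $r$. Indeed, let $r'\neq r$. Since $T_{j+1}-T_j\to\infty$, a large $t\in B+r$ lies outside $(B\cup C)+r'$. Then $r$-alignment requires $a_{AD}[t]=2$, while $r'$-alignment forbids it.

The test $\theta$ selects the AD if the history is $r$-aligned for some $r$ and \eqref{eq:verdict} fails on calendar $r$. Otherwise it selects the DM. This test is Borel. Prepending an outcome turns $r$-alignment into $(r+1)$-alignment, and conversely, and it preserves all but finitely many of the scores $Z_k$. So $\theta$ is shift-invariant.

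\paragraph{The AD's strategy.}
Under $\tau^*$, the AD is sincere on calendar $0$, plays $2$ at its markers, and plays $1$ in all remaining periods. The history is then $0$-aligned. By (ii), $\tau^*$ is winning if $L_0<0$, and in particular if $AD\succ DM$. Likewise, if some $L_r<0$, the AD wins by using calendar $r$.

\paragraph{The DM's strategy.}
The DM learns the calendar by enumeration, as in \citet{Gold}. Fix an enumeration of the pairs $(r,N)\in\Z\times\N$. In period $t$, a pair is \emph{refuted} if \eqref{eq:align} failed in some period of $[N,t-1]$ outside $C+r$. Let $r_t$ be the first coordinate of the first unrefuted pair. Such a pair exists, since pairs with $N\ge t$ are unrefuted.

The DM draws the coins needed for sincere play on every calendar, at the times that calendar prescribes, whether or not she uses them. If $t$ is a slot of calendar $r_t$, then $\sigma^*$ takes the sincere action for that calendar, unless doing so would raise the number of mistakes above $g(t)$. In all other cases it pulls a best arm. This gives (b).

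Consider a play of $\sigma^*$ whose history is $r$-aligned. Some pair is never refuted, and every such pair has first coordinate $r$. Hence $r_t=r$ for all large $t$. By \eqref{eq:sparse}, the number of mistakes up to a large period $t$, counting a possible one at $t$, is at most a constant plus $g(t)/2$. The cap is therefore eventually slack. So along this play, for some $k_0$, the DM acts as she would under the following strategy $\sigma^{r,k_0}$: follow $\sigma^*$ until round $k_0$ of calendar $r$ begins, and afterwards be sincere on calendar $r$ and pull best arms elsewhere.

Suppose that all $L_r\ge0$, as is the case if $DM\succ AD$. Fix a strategy of the AD, and run $\sigma^*$ and all the $\sigma^{r,k_0}$ against it with the same draws and coins. If $\sigma^*$ loses, then for some $(r,k_0)$ its play coincides with that of $\sigma^{r,k_0}$, and \eqref{eq:verdict} fails on calendar $r$. By (i), each of these countably many events is null. So $\sigma^*$ is winning. This proves (a), and shows that some agent has a winning strategy in every environment.

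Finally, $\sigma^*$ ignores the AD's current action, so $\E u[t]=\E\,m^{DM}_{a_{DM}[t]}[t]$. By (b),
\[
\sum_{t\le T}\E u[t]\ge\sum_{t\le T}V_{DM}[t]-Kg(T),
\]
which gives the last claim. \qed

\subsection{Proof of Theorem~\ref{thm:inf}}

In each period, draw three independent fair bits $\omega,b,d$.
\begin{itemize}
\item In $I$, the DM sees $(\omega,b)$ and the AD sees $\omega$. The probability that $X_2=3$ is $3/4$ if $\omega=b=1$, and $1/4$ otherwise.
\item In $I'$, the AD sees $(\omega,d)$ and the DM sees $\omega$. The probability that $X_2=3$ is $1/4$ if $\omega=d=0$, and $3/4$ otherwise.
\end{itemize}
In each environment, the extra bit raises the attainable welfare from $2$ to $9/4$ for one value of $\omega$ and is useless for the other. So both gaps equal $1/8$.

Let $\tilde\tau$ run $\tau$ in $I$, using a private fair coin as $d$. Let $\tilde\sigma$ run $\sigma$ in $I'$, using a private fair coin as $b$. Let $P$ and $P'$ be the resulting laws of the sequence of records $(\omega,b,d,a_{DM},a_{AD},u)$. Under any timing, they have the same transition probabilities except for the draw of $u$.

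Call a period \emph{bad} if $a_{DM}=2$ and $(\omega,b)\ne(1,1)$. In $I$, every bad period is a mistake. In a period that is not bad, $u$ has the same conditional law under $P$ and $P'$. In a bad period, the two conditional probabilities of each value of $u$ differ by a factor of at most $3$.

Let $E_N$ be the event that at most $N$ periods are bad. Summing over finite sequences of records gives $P(A\cap E_N)\le3^NP'(A)$ for every event $A$ that depends on finitely many periods. By the monotone class theorem, this holds for every Borel $A$. Taking $A=\{\theta=DM\}$ gives \eqref{eq:lr}.

If $\sigma$ and $\tau$ are winning, the right-hand side of \eqref{eq:lr} is zero and $P[\theta=DM]=1$. So for every $N$, the probability of at most $N$ mistakes is zero. \qed

\subsection{Proof of Corollary~\ref{cor:finite}}

Fix $k$ with $\eta_k\le\epsilon_0/2$. Play $M$ copies of round $k$ in consecutive periods, and select the DM if and only if the sum of the round scores is nonnegative. By Lemmas~\ref{lem:var} and~\ref{lem:round}, sincere play gives the more-informed agent a conditional expected advantage of at least $\epsilon_0/2$ in each round. By Azuma's inequality, that agent loses with probability at most $\exp(-M\epsilon_0^2/(32K^2))$. So $M=O(\log(1/\delta))$ suffices.

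Conversely, suppose that $\sigma$ in $I$ and $\tau$ in $I'$ each ensure selection with probability $1-\delta$, and that $\sigma$ never makes more than $N$ mistakes. Then \eqref{eq:lr} gives $1-\delta\le3^N\delta$. \qed

\subsection{Proof of Proposition~\ref{pro:all}}

Write $U^*=U^*_{DM}$. The DM's payoff is $(1-\delta)\PP[\theta=DM]+\delta\,\E F/K$. By the law of large numbers, $F=U^*$ almost surely under $\sigma^*$, and also under any strategy that pulls a best arm from some period on. Against $\tau^*$, every strategy gives $F\le U^*$ almost surely, because the AD's action is deterministic outside a set of periods of density zero. With Theorem~\ref{thm:main}(a), this shows that $(\sigma^*,\tau^*)$ is an equilibrium. Its payoff is $1-\delta+\delta U^*/K$ if $DM\succ AD$, and $\delta U^*/K$ if $AD\succ DM$.

The game is zero-sum, so every equilibrium $(\sigma,\tau)$ has the same payoff. This proves the claim about selection. By Fatou's lemma, it remains to show that $\E F\ge U^*$. If $DM\succ AD$, this is immediate from the payoff.

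If $AD\succ DM$, it suffices to show that $\pi=\PP_{\sigma,\tau}[\theta=DM]$ is zero. Let $A_T$ be the event that $\PP_{\sigma,\tau}[\theta=DM\mid o[1],\dots,o[T]]>1/2$. By L\'evy's zero-one law, $\one_{A_T}\to\one\{\theta=DM\}$ almost surely. Consider the deviation that follows $\sigma$ for $T$ periods, continues with $\sigma$ on $A_T$, and otherwise pulls best arms forever. Its payoff is at least
\[
(1-\delta)\,\PP[A_T,\ \theta=DM]+\delta\,(1-\PP[A_T])\frac{U^*}{K}\ \longrightarrow\ (1-\delta)\pi+\delta(1-\pi)\frac{U^*}{K}.
\]
The limit cannot exceed $\delta U^*/K$. Hence $(1-\delta)\pi\le\delta\pi U^*/K\le\delta\pi$, and $\delta<1/2$ forces $\pi=0$. \qed

\subsection{Proof of Theorem~\ref{thm:n}}\label{ap:n}

\paragraph{Part (a).}
Let $m_i$ be the posterior means of the more-informed agent, and let $w_i=K+1-m_i\ge1$. Given that agent's signal, a mixed action $x$ of the DM earns the expected score $nx_jw_j-\sum_ix_iw_i$ against the action $j$.

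If $DM\succ AD$, the DM plays $x_i$ proportional to $1/w_i$. The expected score is zero against every $j$, so she wins by the law of large numbers. A best arm has the largest probability, which is at least $1/n$. So $\E u[t]\ge V_{DM}[t]/n$.

If $AD\succ DM$, fix a one-period strategy of the DM. The AD knows her signal, and hence her mixed action $x$. Let $i$ maximize $x_i$, and let $h$ maximize $m_h$. By choosing $j$ to minimize $x_jw_j$, the AD holds the score to at most
\[
\min_jx_jw_j-\max_jx_jw_j\le x_hw_h-x_iw_i\le x_i(w_h-w_i)\le-\frac{m_h-m_i}{n}.
\]
Since $i$ depends only on the DM's signal, $\E m_i\le V_{DM}$, while $\E m_h=V_{AD}$. The expected score is thus at most $-\epsilon/n$. By the minimax theorem, the AD can guarantee this bound in each period, and he wins by the law of large numbers.

\paragraph{Part (b).}
Choose $\rho\in(0,1/2)$ with $\frac1{(1-\rho)n}+5\rho<c$, and let $H=1+\rho^{-2}$. A vector $p\in[0,1]^n$ denotes the law under which the arms are independent and arm $i$ takes its high value with probability $p_i$.

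We use the following fixed environment $J(p,\gamma,AG)$. With probability $1-\gamma$, both agents are told that the law is $p$. With probability $\gamma$, both are told that it is $(\frac12,\dots,\frac12)$, and $AG$ also sees $X$. For $\gamma>0$, the agent $AG$ is more informed.

Suppose that the scoring test $s$ identifies the more-informed agent. Let $M(p)$ be the $n\times n$ matrix with entries
\[
M(p)_{ij}=(1-p_i)\,s(i,j,1)+p_i\,s(i,j,H).
\]
Row $i$ depends only on $p_i$. Let $\mathcal X(p)=\{x\in\Delta([n]):x^\top M(p)\ge0\}$. Steps 1 and 3 follow Lemmas~3 and~4 of \citet{Bab}.

\emph{Step 1: $\val M(p)=0$ for all $p$.} If the value were positive, the DM could ensure a positive expected score in $J(p,\gamma,AD)$ for small $\gamma$, and she would win. A negative value is excluded symmetrically. In particular, $\mathcal X(p)$ is nonempty.

\emph{Step 2: ties go to the DM.} Consider the matrix game in which the maximizer picks $(i,u)$, the minimizer picks $j$, and the payoff is $s(i,j,u)$. A mixed strategy of the maximizer amounts to a pair $(x,p)$, so the value is $\max_p\val M(p)=0$. The AD therefore has a mixed action whose expected score is at most zero for every $(i,u)$. If ties went to him, repeating it would win in every environment.

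\emph{Step 3: if $p$ and $p'$ have unique and different best arms, then $\mathcal X(p)\cap\mathcal X(p')=\emptyset$.} Let the law be $p$ or $p'$ with equal probability, and tell only the AD which. Then $AD\succ DM$. By Step 2, the DM would win by repeating any $x\in\mathcal X(p)\cap\mathcal X(p')$.

\emph{Step 4: uniqueness.} Call $p$ \emph{generic} if its coordinates are distinct and lie in $(0,1)$. We claim that for generic $p$, the set $\mathcal X(p)$ consists of one strictly positive vector $x(p)$, which spans the left kernel of $M(p)$.

Let $x\in\mathcal X(p)$, and suppose that $x_i=0$. Then $x\in\mathcal X(p')$ for every $p'$ that differs from $p$ only in coordinate $i$. Take $p_i'=0$ if arm $i$ is best under $p$, and $p_i'=1$ otherwise. This changes the unique best arm, contradicting Step 3. So every element of $\mathcal X(p)$ is strictly positive.

An optimal strategy $y$ of the AD satisfies $M(p)y\le0$ and $x^\top M(p)y=0$. Hence $M(p)y=0$, and $M(p)$ is singular. Let $z\ne0$ satisfy $z^\top M(p)=0$. If $x$ were not proportional to $z$, some $x+\alpha z$ would be nonnegative and nonzero with a zero coordinate. Normalizing it would give an element of $\mathcal X(p)$ that is not strictly positive. So every such $x$ is proportional to every such $z$, which proves the claim.

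\emph{Step 5: a neglected best arm.} Take a generic $p$ with all coordinates below $\rho^2$, so that every arm has mean at most $2$. Choose $i$ with $x_i(p)\le1/n$. Let $p''$ agree with $p$ except that $p''_i=1/2$, and let $p'=(1-\rho)p+\rho p''$. Both vectors are generic, and under $p'$ arm $i$ has mean $\mu\ge1/(2\rho)$. Put
\[
z=(1-\rho)\frac{x(p)}{x_i(p)}+\rho\,\frac{x(p'')}{x_i(p'')} .
\]
The three matrices agree outside row $i$, row $i$ is affine in $p_i$, and $z_i=1$. Therefore
\[
z^\top M(p')=(1-\rho)\frac{x(p)^\top M(p)}{x_i(p)}+\rho\,\frac{x(p'')^\top M(p'')}{x_i(p'')}=0 .
\]
By Step 4, $x(p')=z/\|z\|_1$. Since $\|z\|_1\ge(1-\rho)/x_i(p)$, we get $x_i(p')\le\frac1{(1-\rho)n}$.

\emph{Step 6: the repeated game.} Let $a=\frac1{(1-\rho)n}+\rho$. The function $f(x)=\min_j(x^\top M(p'))_j$ is continuous and nonpositive on $\Delta([n])$, and it vanishes only at $x(p')$. By compactness there is $\kappa>0$ such that $f(x)\le-\kappa$ whenever $x_i\ge a$. Hence $f(x)\le-\kappa(x_i-a)$ for all $x$.

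Let $\sigma$ be any winning strategy of the DM in $J(p',\gamma,DM)$. Whenever $p'$ is announced, let the AD compute the law $x$ of the DM's action conditional on everything he has seen, and play a column attaining $f(x)$. Let $\alpha_t$ be the probability that the DM pulls arm $i$ in period $t$, given that $p'$ is announced in that period. Then
\[
\E s(o[t])\le-(1-\gamma)\kappa(\alpha_t-a)+\gamma\|s\|_\infty .
\]
As $\sigma$ is winning, Fatou's lemma gives $\liminf_T\frac1T\sum_{t\le T}\E s(o[t])\ge0$. Therefore $\limsup_T\frac1T\sum_{t\le T}\alpha_t\le a+O(\gamma)$, with a constant independent of $\sigma$. Moreover, $\E u[t]\le\alpha_t\mu+2+\gamma H$ and $U^*_{DM}\ge(1-\gamma)\mu$. So the long-run welfare is at most a fraction
\[
a+\frac2\mu+O(\gamma)\le\frac1{(1-\rho)n}+5\rho+O(\gamma)
\]
of $U^*_{DM}$. For small $\gamma$, this is less than $c$. \qed

\subsection{Proof of Theorem~\ref{thm:convex}}

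Suppose that the test identifies the more-informed agent, and that the winning set $W$ of agent $AG$ is closed and convex. Let
\[
S=\{s\in\R^O:\ s\cdot\nu\ge0\text{ for all }\nu\in W\}.
\]
This is a convex cone. Let $v(s,I)$ be the value of the one-period game in environment $I$ in which $AG$ maximizes the expectation of $s$.

If $v(s,I)<0$ for some $s\in S$, the opponent wins by repeating an optimal one-period strategy, since then no limit point lies in $W$. In the other direction we use the approachability theorem of \citet{B56}. It states that in a finite repeated game with observed vector payoffs, a player who can keep the expected one-period payoff in each half-space containing a closed convex set can make the distance from the average payoff to that set tend to zero almost surely. Take the payoff to be the point mass at the outcome. Then $AG$ wins if $v(s,I)\ge0$ for all $s\in S$. Consequently:
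\begin{itemize}
\item[(A)] if $AG$ is more informed in $I$, then $v(s,I)\ge0$ for all $s\in S$;
\item[(B)] if $AG$ is less informed in $I$, then $v(s,I)<0$ for some $s\in S$.
\end{itemize}

We use the notation $p\in[0,1]^2$ and $J(p,\gamma,AG)$ of Appendix~\ref{ap:n}. Write $s_{ij}(p_i)=(1-p_i)s(i,j,1)+p_is(i,j,2)$, and write $v(s,p)$ for the value when both agents know only $p$. Applying (A) to $J(p,\gamma,AG)$ and letting $\gamma\to0$ gives
\begin{equation}\label{eq:nonneg}
v(s,p)\ge0\qquad\text{for all }s\in S\text{ and all }p .
\end{equation}
In the first three cases below, $AG$ can guarantee a nonnegative expectation of each $s\in S$ in every environment, contradicting (B).

\emph{Case 1: the DM moves first and $AG=DM$.} Here $v(s,p)=\max_i\min_js_{ij}(p_i)$. The coordinates of $p$ can be chosen separately. So by \eqref{eq:nonneg}, some arm $i$ satisfies $s_{ij}(p_i)\ge0$ for all $j$ and $p_i$. The DM pulls that arm.

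\emph{Case 2: the AD moves first and $AG=DM$.} Here $v(s,p)=\min_j\max_is_{ij}(p_i)$. For the same reason, for each $j$ some arm $i$ satisfies $s_{ij}(p_i)\ge0$ for all $p_i$. The DM answers $j$ with that arm.

\emph{Case 3: the DM moves first and $AG=AD$.} Here $v(s,p)=\min_i\max_js_{ij}(p_i)$. By \eqref{eq:nonneg} and the minimax theorem, for each $i$ there is a mixed action $y$ with $\sum_jy_js(i,j,u)\ge0$ for both values of $u$. The AD answers $i$ with $y$.

\emph{Case 4: the AD moves first and $AG=AD$.} Here $v(s,p)=\max_j\min_is_{ij}(p_i)$, and \eqref{eq:nonneg} says:
\begin{equation}\label{eq:cover}
\text{for all }s\in S\text{ and all }p,\text{ some }j\text{ has }s_{1j}(p_1)\ge0\text{ and }s_{2j}(p_2)\ge0 .
\end{equation}
Consider the following environment $I$. Each of the four corners $p\in\{0,1\}^2$ is announced to both agents with probability $5/24$. With the remaining probability $1/6$, the law is drawn uniformly from $Q=\{(\frac13,\frac12),(\frac23,\frac12)\}$, and only the DM is told which element was drawn. Then $DM\succ AD$. By (B), some $s\in S$ satisfies
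\[
0>v(s,I)=\frac5{24}\sum_{p\in\{0,1\}^2}v(s,p)+\frac R6,\qquad\text{where }R=\max_j\frac12\sum_{p\in Q}\min_is_{ij}(p_i).
\]
By \eqref{eq:nonneg}, $R<0$, and we scale $s$ so that $R=-1$. Then $v(s,p)<4/5$ at each corner.

Since $R=-1$, for each $j$ there is $p^j\in Q$ with $\min_is_{ij}(p^j_i)\le-1$. Write $j'=3-j$. Applying \eqref{eq:cover} at $p^j$ shows that $s_{1j'}(p^j_1)\ge0$ and $s_{2j'}(\frac12)\ge0$. It follows that $p^1\ne p^2$ and that, for both $j$,
\[
s_{1j}(p_1^j)\le-1,\qquad s_{1j}(p_1^{j'})\ge0 .
\]
Let $e_j\in\{0,1\}$ be the endpoint nearer to $p^j_1$. Since $s_{1j}$ is affine, $s_{1j}(e_j)\le-2$ and $s_{1j}(1-e_j)\ge1$. At each corner $(1-e_j,e)$ with $e\in\{0,1\}$, the value is below $4/5$, so $s_{2j}(e)<4/5$.

Thus $s_{11}(e_1)\le-2$, and $s_{2j}(e)<1$ for all $j$ and all $e\in\{0,1\}$. Exchanging the roles of the two arms gives $s'\in S$ and $e'\in\{0,1\}$ such that $s'_{22}(e')\le-2$, and $s'_{1j}(e)<1$ for all $j$ and all $e\in\{0,1\}$. The sum $s+s'$ belongs to $S$, and
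\[
(s+s')_{11}(e_1)<0,\qquad (s+s')_{22}(e')<0 .
\]
This contradicts \eqref{eq:cover} at $p=(e_1,e')$. \qed

\end{document}
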